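\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amscd,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\End{\mathrm{End}}
\def\depth{\mathrm{depth}\,}
\def\hgt{\mathrm{ht}\,}
\def\Spec{\mathrm{Spec}\,}
\def\Supp{\mathrm{Supp}\,}
\def\NF{\mathrm{NF}}
\def\Db{\mathrm D^{\mathrm b}}
\def\Lt{\otimes^{\mathbf L}}

\title{\bf Self-orthogonal modules of finite G-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a Cohen--Macaulay ring and $M$ a module of finite G-dimension with $\Ext^i_R(M,M)=0$ for all $i>0$. We do not assume that $\Ext^i_R(M,R)$ vanishes for all $i>0$. We prove that at each generic point of the nonfree locus of $M$, either the ring has dimension at most one or the module has finite length. It follows that such a module over a normal Cohen--Macaulay domain is projective unless it is torsion. We also prove that every graded module without self-extensions over a reduced positively graded Gorenstein algebra is free.

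\vspace{6pt}
\noindent{\bf Mathematics Subject Classification}: 13D07, 13D09, 13H10
\end{abstract}

\section{Introduction}

All rings below are commutative and Noetherian, and modules are finitely generated, apart from injective modules and local cohomology. An $R$-module $M$ is called {\it self-orthogonal} if
$$
\Ext^i_R(M,M)=0\quad\text{for all } i>0 .
$$
Yoshino \cite{Y} compares the category $\G$ of modules of G-dimension zero with the category $\H$ of modules $M$ such that $\Ext^i_R(M,R)=0$ for all $i>0$. His functorial description of $\G$ is conditional on the Auslander--Reiten conjecture:
\begin{itemize}
\item[(AR)] A self-orthogonal module in $\H$ is projective.
\end{itemize}
A counterexample over a noncommutative algebra has recently been given in \cite{O}. In commutative algebra, (AR) is known for complete intersections \cite{ADS} and for normal rings \cite{HL, A, K}.

We ask here how much of this survives without the assumption $M\in\H$. Some restriction is needed, since a canonical module is self-orthogonal. We assume only that $M$ has finite G-dimension. Over a Gorenstein ring this is automatic, and we arrive at the following stronger conjecture, which is the form stated in \cite{CGI}:
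\begin{itemize}
\item[(AR$^*$)] A self-orthogonal module over a Gorenstein ring is projective.
\end{itemize}
Over a local complete intersection, the supremum of the $i$ with $\Ext^i_R(M,N)\neq0$ equals $\depth R-\depth M$ whenever it is finite \cite{AY}, so the two conjectures agree there. This formula fails over Gorenstein rings in general \cite{JS}. Thus there is no formal reason for a self-orthogonal module to belong to $\H$.

The main result is Theorem \ref{main}. It says that, for a self-orthogonal module $M$ of finite G-dimension over a Cohen--Macaulay ring, any component of the nonfree locus of codimension at least two is a component of the support of $M$. In particular, over a normal Cohen--Macaulay domain such a module is projective or torsion. It also follows that (AR$^*$) is equivalent to (AR) for Artinian Gorenstein rings together with one statement about modules of finite length (Theorem \ref{reduction}).

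The proof rests on a decomposition of morphisms established in \S3. Over a Gorenstein local ring of dimension $d$ this gives a splitting theorem: a complex $X$ which is perfect on the punctured spectrum and satisfies the single condition $\Ext^{d-1}_R(X,X)=0$ is the direct sum of a perfect complex and a complex with cohomology of finite length (Theorem \ref{split}).

In \S5 we rule out the torsion modules in two situations. As a result, (AR$^*$) holds for graded modules over reduced positively graded Gorenstein algebras (Theorem \ref{graded}), and for all modules over reduced Gorenstein singularities which deform to locally complete intersections (Theorem \ref{deform}).

The closest earlier results are as follows. For maximal Cohen--Macaulay modules that are free on the punctured spectrum, the role of $\Ext^{d-1}$ was found by Araya \cite{A}. Ono and Yoshino \cite{OY} derive the underlying duality from local duality in the derived category, and \S3 follows that approach. Torsion-free modules over Gorenstein rings are treated in \cite{CDKMS}; the new case in Theorem \ref{main} is that of modules of depth zero. Lyle \cite{L} proves (AR) for graded modules over reduced graded Gorenstein algebras, and the comparison of Hilbert series in \S5 adapts his argument.

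These results fall short of settling (AR) or (AR$^*$) for Gorenstein rings. We prove nothing new about Artinian rings, and we do not know whether the finite length alternative in Theorem \ref{main} ever occurs in dimension at least two.

\section{Preliminaries and notation}

Complexes are indexed cohomologically, and $\Db(R)$ is the derived category of complexes with bounded and finitely generated cohomology. We put
$$
\Ext^i_R(X,Y)=H^i\RHom_R(X,Y),\qquad X^\dagger=\RHom_R(X,R).
$$
Over a local ring, $X\in\Db(R)$ has finite G-dimension if and only if $X^\dagger\in\Db(R)$ and the natural morphism $X\to X^{\dagger\dagger}$ is an isomorphism; see \cite[Chapter 2]{C}. This property passes to direct summands, localizations and the completion. It holds for every $X$ if $R$ is Gorenstein. Over a ring that is not local, we understand it to be required at each prime.

For a module $M$, we write $\NF(M)$ for the closed set of primes $\p$ at which $M_\p$ is not free.

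For $X,Y\in\Db(R)$ there is an evaluation morphism
$$
\theta_{X,Y}\colon X^\dagger\Lt_RY\longrightarrow\RHom_R(X,Y).
$$
It commutes with localization, and it is an isomorphism if $X$ is perfect.

\begin{lemma}\label{factor}
Every morphism in the image of $H^0(\theta_{X,Y})$ factors through a perfect complex. In particular, if $H^0(\theta_{X,X})$ is surjective, then $X$ is perfect.
\end{lemma}

\begin{proof}
Represent $X^\dagger$ by a bounded above complex $F$ of finitely generated projective modules. A cycle of $F\otimes_RY$ lies in $F'\otimes_RY$ for a subcomplex $F'=F^{\ge -n}$, and $F'$ is perfect. A cycle of degree zero therefore defines a morphism $F'^{\dagger}\to Y$, and its image under $\theta_{X,Y}$ is the composition
$$
X\longrightarrow X^{\dagger\dagger}\longrightarrow F'^{\dagger}\longrightarrow Y .
$$
The last assertion holds because direct summands of perfect complexes are perfect.
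\end{proof}

When $(R,\m,k)$ is local, $I$ denotes the injective hull of $k$. We need local duality for complexes that may be unbounded below.

\begin{lemma}\label{duality}
Let $R$ be a Cohen--Macaulay local ring of dimension $d$ with a canonical module $\omega$. If $Z$ is bounded above and has finitely generated cohomology modules, then
$$
H^i_\m(Z)\cong\Hom_R(\Ext^{d-i}_R(Z,\omega),I)\quad\text{for all } i.
$$
\end{lemma}

\begin{proof}
Represent $Z$ by a bounded above complex $F$ of finitely generated free modules. Since $\mathrm R\Gamma_\m R\cong\Hom_R(\omega,I)[-d]$, we have
$$
\mathrm R\Gamma_\m Z\cong F\otimes_R\Hom_R(\omega,I)[-d]\cong\Hom_R(\Hom_R(F,\omega),I)[-d].\qedhere
$$
\end{proof}

The next lemma is well known.

\begin{lemma}\label{perfect}
Let $P$ be a perfect complex over a local ring $R$. If $\Ext^i_R(P,P)=0$ for all $i>0$, then $P$ is a shift of a free module.
\end{lemma}

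\begin{proof}
Take $P$ nonzero and minimal, with lowest and highest nonzero terms in degrees $a$ and $b$. Then $\Hom_R(P,P)$ is a minimal complex whose highest nonzero term is in degree $b-a$. By Nakayama's lemma $\Ext^{b-a}_R(P,P)\ne0$, so $a=b$.
\end{proof}

\section{Splitting off perfect complexes}

\begin{prop}\label{decomposition}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d$ with a canonical module $\omega$. Assume that $X\in\Db(R)$ satisfies the following conditions.
\begin{itemize}
\item[$(1)$] $X$ has finite G-dimension.
\item[$(2)$] $X_\p$ is perfect for every prime $\p\ne\m$.
\item[$(3)$] $\Ext^{d-1}_R(X,X)=0$.
\end{itemize}
Then every morphism $X\to X\Lt_R\omega$ can be written as $g+f$, where $g$ factors through a perfect complex and $f$ is annihilated by a power of $\m$.
\end{prop}

\begin{proof}
Put $Y=X\Lt_R\omega$. We have $\RHom_R(Y,\omega)\cong X^\dagger$, which is bounded. Since $\omega$ is a dualizing complex, it follows that $Y\in\Db(R)$. Put $Z=X^\dagger\Lt_RY$, and complete $\theta_{X,Y}$ to a triangle
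$$
Z\longrightarrow\RHom_R(X,Y)\longrightarrow T\longrightarrow Z[1].
$$
By adjunction and (1),
$$
\RHom_R(Z,\omega)\cong\RHom_R(X\Lt_RX^\dagger,R)\cong\RHom_R(X,X^{\dagger\dagger})\cong\RHom_R(X,X).
$$
Hence Lemma \ref{duality} and (3) give $H^1_\m(Z)=0$.

By (2), the cohomology of $T$ is supported at $\m$, so $\mathrm R\Gamma_\m T\to T$ is an isomorphism. We obtain a commutative diagram with exact rows:
$$
\begin{CD}
@. H^0_\m(\RHom_R(X,Y)) @>>> H^0_\m(T) @>>> 0\\
@. @VVV @VV{\cong}V @.\\
H^0(Z) @>>> \Hom_{\Db(R)}(X,Y) @>>> H^0(T). @.
\end{CD}
$$
Thus any morphism $X\to Y$ is the sum of an element $g$ coming from $H^0(Z)$ and an element $f$ coming from $H^0_\m(\RHom_R(X,Y))$. The first factors through a perfect complex by Lemma \ref{factor}. The second is annihilated by a power of $\m$, as is every element of a local cohomology module.
\end{proof}

\begin{thm}\label{split}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d$. Suppose that $X\in\Db(R)$ is perfect on the punctured spectrum and that $\Ext^{d-1}_R(X,X)=0$. Then
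$$
X\cong P\oplus L,
$$
where $P$ is perfect and $L$ has cohomology of finite length.
\end{thm}

\begin{proof}
Apply Proposition \ref{decomposition} with $\omega=R$, and write $1_X=g+f$. The commutative subalgebra $A=R[f]$ of $\End_{\Db(R)}(X)$ is finite over $R$, and its ideal $fA$ has finite length. Hence $f^n=f^{2n}a$ for some $n\ge1$ and $a\in A$. The element $e=f^na$ satisfies
$$
e^2=e,\qquad f^n(1-e)=0 .
$$
Idempotents split in $\Db(R)$. Let $L$ and $P$ be the images of $e$ and $1-e$.

A power of $\m$ annihilates $e$, so $L$ has cohomology of finite length. The morphism $g=1-f$ commutes with $e$, and it restricts to an automorphism of $P$ because $f$ is nilpotent on $P$. This automorphism factors through a perfect complex. Therefore $P$ is perfect.
\end{proof}

\begin{cor}\label{complex}
Let $R$ be a normal Gorenstein local domain with quotient field $K$, and let $X\in\Db(R)$ satisfy $X\otimes_RK\ne0$. If $\Ext^i_R(X,X)=0$ for all $i>0$, then $X$ is a shift of a free module.
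\end{cor}

\begin{proof}
By Lemma \ref{perfect}, it is enough to prove that $X$ is perfect. Suppose not, and localize at a prime that is minimal among those where $X$ is not perfect. Since $R$ is normal, the resulting ring has dimension $d\ge2$.

Write $X\cong P\oplus L$ as in Theorem \ref{split}. We have $P\ne0$, because $X\otimes_RK\ne0$. After a shift, $P$ is a nonzero free module by Lemma \ref{perfect}. Consequently
$$
\Ext^i_R(R,L)=0=\Ext^i_R(L,R)\quad\text{for all } i>0 .
$$
The first equality says that $H^j(L)=0$ for $j>0$. By Lemma \ref{duality}, the second says that $H^j(L)=H^j_\m(L)=0$ for $j<d$. So $L=0$, which is a contradiction.
\end{proof}

\section{Characterizing self-orthogonal modules}

We now state the main theorem.

\begin{thm}\label{main}
Let $R$ be a Cohen--Macaulay ring, and let $M$ be a self-orthogonal $R$-module of finite G-dimension. If $\p$ is minimal in $\NF(M)$, then one of the following holds.
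\begin{itemize}
\item[$(1)$] $\hgt\p\le1$.
\item[$(2)$] $M_\p$ has finite length over $R_\p$.
\end{itemize}
\end{thm}

When $R$ is not Gorenstein, Proposition \ref{decomposition} no longer concerns endomorphisms, and the argument for Theorem \ref{split} is not available. The following lemma takes its place. It was suggested by Farrell's theorem on finite-dimensional submodules of $H^n(G,kG)$ for a group $G$ \cite{F}.

\begin{lemma}\label{cyclic}
Let $(R,\m,k)$ be a complete local ring and $M$ an indecomposable self-orthogonal module. If some nonzero homomorphism $\xi\colon M\to k$ factors in $\Db(R)$ through a perfect complex, then $M$ is cyclic.
\end{lemma}

\begin{proof}
Put $E=\End_R(M)$. This is a local algebra, not necessarily commutative, and $\RHom_R(M,M)\cong E$. Write $\xi=\beta\alpha$ with $\alpha\colon M\to P$ and $\beta\colon P\to k$, where $P$ is perfect. Choose $v\in M$ with $\xi(v)=1$, and regard $v$ as a map $R\to M$. The composition
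$$
M=R\Lt_RM\xrightarrow{\ v\otimes\alpha\ }M\Lt_RP\xrightarrow{\ 1\otimes\beta\ }M\Lt_Rk\longrightarrow M/\m M
\eqno{(*)}
$$
sends $x$ to $\xi(x)\bar v$.

Tensor evaluation gives a commutative diagram
$$
\begin{CD}
E\Lt_RP @>{\cong}>> \RHom_R(M,M\Lt_RP)\\
@V{1\otimes\beta}VV @VVV\\
E\Lt_Rk @>>> \RHom_R(M,M\Lt_Rk),
\end{CD}
$$
in which the upper arrow is an isomorphism because $P$ is perfect. Hence $(1\otimes\beta)(v\otimes\alpha)$ comes from an element of $H^0(E\Lt_Rk)=E/\m E$. In other words, there is $e\in E$ whose composition with $M\to M/\m M$ is $(*)$.

So the image of $E$ in $\End_k(M/\m M)$ contains the map $\bar x\mapsto\xi(x)\bar v$, which is an idempotent of rank one. That image is a local algebra, and its only nonzero idempotent is the identity. Therefore $\dim_kM/\m M=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $d=\hgt\p\ge2$. After localizing at $\p$ and completing, we may assume that $(R,\m,k)$ is complete local of dimension $d$, and that $M$ is not free but is locally free on the punctured spectrum. Let $\omega$ be the canonical module. We must prove that $M$ has finite length.

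Let $N$ be an indecomposable direct summand of $M$. It is self-orthogonal, of finite G-dimension, and locally free on the punctured spectrum.

\medskip
\noindent(Step 1) {\it If some nonzero homomorphism $N\to k$ factors through a perfect complex, then $N$ is free or of finite length.}

By Lemma \ref{cyclic}, $N\cong R/\mathfrak a$ for an ideal $\mathfrak a$. The punctured spectrum is connected, since $\depth R\ge2$. So $N$ has constant rank zero or one on it. In the first case $N$ has finite length. In the second case $\mathfrak a$ has finite length, and hence $\mathfrak a=0$.

\medskip
\noindent(Step 2) {\it If no nonzero homomorphism $N\to k$ factors through a perfect complex, then $N$ has finite length.}

Put $W=N\otimes_R\omega$. An element $w\in\omega$ defines a morphism $1\otimes w\colon N\to N\Lt_R\omega$. Since $d-1>0$, Proposition \ref{decomposition} applies, and we can write $1\otimes w=g+f$ as in that proposition.

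The composition of $g$ with $N\Lt_R\omega\to W\to W/\m W$ is a map from $N$ to a $k$-vector space that factors through a perfect complex. By assumption it is zero. The composition of $f$ with $N\Lt_R\omega\to W$ is annihilated by a power of $\m$, so its image lies in $H^0_\m(W)$. Thus
$$
x\otimes w\in H^0_\m(W)+\m W\quad\text{for all } x\in N,\ w\in\omega .
$$
Nakayama's lemma gives $W=H^0_\m(W)$. As $\Supp W=\Supp N$, the module $N$ has finite length.

\medskip
\noindent(Step 3) {\it The module $M$ has finite length.}

By the previous steps, $M\cong R^n\oplus L$ with $L$ of finite length. We have $L\neq0$, because $M$ is not free. Hence $\Ext^d_R(L,R)\ne0$, and self-orthogonality forces $n=0$.
\end{proof}

\begin{cor}\label{normal}
Let $R$ be a Cohen--Macaulay ring with connected spectrum, and let $M$ be a self-orthogonal module of finite G-dimension. Suppose that $M_\p$ is free whenever $\hgt\p\le1$, and that $M_\p\ne0$ for some minimal prime $\p$. Then $M$ is projective.

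In particular, over a normal Cohen--Macaulay domain, a self-orthogonal module of finite G-dimension is projective or torsion.
\end{cor}

\begin{proof}
Put $U=\Spec R\setminus\NF(M)$. The ring $R$ has depth at least two at every prime outside $U$. Hence $\Gamma(U,\mathcal O_U)=R$, and $U$ is connected. So $M$ has constant rank on $U$, and this rank is positive. Since $U$ is dense, $\Supp M=\Spec R$. Neither alternative of Theorem \ref{main} can now hold at a prime of $\NF(M)$, and therefore $\NF(M)$ is empty.
\end{proof}

Theorem \ref{main} also identifies exactly what separates (AR$^*$) from (AR).

\begin{thm}\label{reduction}
The conjecture {\rm(AR$^*$)} is true if and only if both of the following statements are true.
\begin{itemize}
\item[$(1)$] Over an Artinian Gorenstein local ring, every self-orthogonal module is free.
\item[$(2)$] Over a Gorenstein local ring of dimension at least two, every self-orthogonal module of finite length is zero.
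\end{itemize}
\end{thm}

\begin{proof}
Both statements are special cases of (AR$^*$). For the converse, by Theorem \ref{main} it suffices to contradict (1), starting from a nonfree self-orthogonal module $M$ over a Gorenstein local ring $R$ of dimension one.

Take an exact sequence $0\to N\to F\to M\to0$ with $F$ free. The module $N$ is not free, by Lemma \ref{perfect}. It is maximal Cohen--Macaulay, so $\Ext^i_R(N,F)=0$ for $i>0$. It follows that
$$
\Ext^{i+1}_R(N,N)\cong\Ext^i_R(N,M)\cong\Ext^{i+1}_R(M,M)=0\quad\text{for } i\ge1 .
$$
Since $\Ext^1_R(M,M)=0$, any map $N\to M$ extends to $F$, and the extension lifts along the surjection $F\to M$. Thus $\Hom_R(N,F)\to\Hom_R(N,M)$ is surjective, and $\Ext^1_R(N,N)=0$ as well.

For a regular element $x\in\m$ we now have
$$
\Ext^i_{R/xR}(N/xN,N/xN)\cong\Ext^i_R(N,N/xN)=0\quad\text{for } i>0 .
$$
Since $N/xN$ is not free over $R/xR$, this contradicts (1).
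\end{proof}

\section{Excluding the torsion modules}

By a positively graded algebra we mean a finitely generated graded algebra $R=\bigoplus_{i\ge0}R_i$ over a field $R_0=k$. Its generators need not have degree one.

\begin{thm}\label{graded}
Let $R$ be a positively graded Cohen--Macaulay algebra and $M$ a graded self-orthogonal module. Then $M$ is free in each of the following cases.
\begin{itemize}
\item[$(1)$] $R$ is normal and $M$ has finite G-dimension.
\item[$(2)$] $R$ is reduced and Gorenstein.
\end{itemize}
\end{thm}

Put $d=\dim R$, and let $\omega$ be the graded canonical module. We write $H_N(t)$ for the Hilbert series of a graded module $N$. If $N\neq0$, this is a rational function whose order of pole at $t=1$ is exactly $\dim N$. For a graded complex $X$ with bounded and finitely generated cohomology, put
$$
H_X(t)=\sum_i(-1)^iH_{H^i(X)}(t).
$$
We use two standard identities:
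\begin{align}
H_{\RHom_R(X,\omega)}(t)&=(-1)^dH_X(t^{-1}),\label{dualseries}\\
H_{X\Lt_RY}(t)&=H_X(t)H_Y(t)/H_R(t)\quad\text{if $X\Lt_RY$ is bounded.}\label{tensorseries}
\end{align}
The first follows by resolving $X$ over a graded Noether normalization of $R$. The second follows by taking a minimal graded free resolution of $X$ over $R$, which is finite-dimensional in each internal degree.

The formula in the next lemma is a special case of one in \cite{ABS}.

\begin{lemma}\label{series}
Let $R$ be a positively graded Cohen--Macaulay algebra, let $M\ne0$ be a graded self-orthogonal module, and put $E=\End_R(M)$. Then
$$
H_E(t)=\frac{H_M(t)H_M(t^{-1})}{H_R(t^{-1})}\qquad\text{and}\qquad\dim M=d .
$$
\end{lemma}

\begin{proof}
Since $\omega$ has finite injective dimension, we have
$$
M\Lt_R\RHom_R(M,\omega)\cong\RHom_R(\RHom_R(M,M),\omega)\cong\RHom_R(E,\omega),
$$
and this complex is bounded. By (\ref{dualseries}) and (\ref{tensorseries}),
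$$
H_E(t^{-1})=H_M(t)H_M(t^{-1})/H_R(t),
$$
which is the stated formula. The modules $E$ and $M$ have the same support. Comparing the orders of the poles at $t=1$, we get $\dim M=2\dim M-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
We may assume that $M\ne0$. By Lemma \ref{series}, $M$ is nonzero at some minimal prime. The spectrum of $R$ is connected, and graded projective modules are free. By Corollary \ref{normal} and Lemma \ref{perfect}, it therefore suffices to prove that $M_\p$ has finite projective dimension whenever $\hgt\p\le1$. This is clear in case (1).

In case (2), put $E=\End_R(M)$ and $Z=M^\dagger\Lt_RM$. Complete $\theta_{M,M}$ to a triangle of graded complexes
$$
Z\longrightarrow E\longrightarrow T\longrightarrow Z[1].
$$
We have $Z^\dagger\cong\RHom_R(M,M^{\dagger\dagger})\cong E$. Since $R$ is a dualizing complex, $Z\cong E^\dagger$. In particular $Z$ and $T$ are bounded.

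\medskip
\noindent(Step 1) {\it We have $H_T(t)=0$.}

The module $\omega$ is a twist of $R$. So (\ref{dualseries}) gives $H_{X^\dagger}(t)=u(t)H_X(t^{-1})$, with $u(t)$ independent of $X$. Taking $X=R$, we find $u(t)=H_R(t)/H_R(t^{-1})$. By Lemma \ref{series},
$$
H_Z(t)=\frac{H_R(t)}{H_R(t^{-1})}\,H_E(t^{-1})=\frac{H_M(t)H_M(t^{-1})}{H_R(t^{-1})}=H_E(t).
$$

\medskip
\noindent(Step 2) {\it For $i\ne0$, the module $H^i(T)$ is zero or has dimension at most $d-2$.}

For $i\ne-1,0$ we have $H^i(T)\cong\Ext^{i+1}_R(E,R)$. This is zero if $i\le-2$. If $i\ge1$, it vanishes at the primes of height at most one, because $R$ is Gorenstein.

The module $H^{-1}(T)$ is contained in $H^0(Z)\cong\Hom_R(E,R)$, so its associated primes are minimal primes of $R$. At such a prime $R$ is a field, and $\theta_{M,M}$ is an isomorphism. Hence $H^{-1}(T)=0$.

\medskip
\noindent(Step 3) {\it If $\hgt\p\le1$, then $M_\p$ has finite projective dimension.}

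By Step 1, the Hilbert series of $H^0(T)$ is a signed sum of those of the other $H^i(T)$. By Step 2, $H^0(T)$ is therefore zero or of dimension at most $d-2$. In either case $H^0(T)_\p=0$. This means that $H^0(\theta_{M,M})$ is surjective at $\p$, and Lemma \ref{factor} applies.
\end{proof}

In characteristic zero the grading of the module can be dispensed with.

\begin{cor}
Let $R$ be a reduced positively graded Gorenstein algebra over an algebraically closed field of characteristic zero, and let $\widehat R$ be its completion at the irrelevant ideal. Then every self-orthogonal $\widehat R$-module is free.
\end{cor}

\begin{proof}
Over such a field, an $\widehat R$-module $M$ with $\Ext^1_{\widehat R}(M,M)=0$ is the completion of a finitely generated graded $R$-module $N$ \cite[Proposition 6.1]{KMV}. If $M$ is self-orthogonal, then the graded modules $\Ext^i_R(N,N)$ with $i>0$ have zero completion, so they vanish. By Theorem \ref{graded}, $N$ is free.
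\end{proof}

Finally we turn to deformations.

\begin{thm}\label{deform}
Let $R=Q/xQ$, where $Q$ is a complete Gorenstein local ring and $x$ is a regular element of its maximal ideal. Assume the following.
\begin{itemize}
\item[$(1)$] $R_\p$ is a complete intersection for each minimal prime $\p$ of $R$. This holds, for example, if $R$ is reduced.
\item[$(2)$] $Q_\q$ is a complete intersection for each prime $\q$ not containing $x$.
\end{itemize}
Then every self-orthogonal $R$-module is free.
\end{thm}

\begin{proof}
We use the lifting theorem of Auslander, Ding and Solberg \cite[Proposition 1.7]{ADS}. It states that, if $x$ is a regular element in the maximal ideal of a complete local ring $Q$ and $M$ is a $Q/xQ$-module with $\Ext^2_{Q/xQ}(M,M)=0$, then $M\cong N/xN$ for a $Q$-module $N$ on which $x$ is regular.

If $M$ is self-orthogonal, so is $N$. Indeed, $\Ext^i_Q(N,M)\cong\Ext^i_{Q/xQ}(M,M)=0$ for $i>0$, so $x$ acts surjectively on $\Ext^i_Q(N,N)$. By completing, lifting repeatedly to a regular ring and applying Lemma \ref{perfect}, one recovers the result of \cite{ADS} that self-orthogonal modules over local complete intersections are free.

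Now let $M$ be a self-orthogonal $R$-module, with lift $N$ to $Q$. Suppose that $N$ is not free, and let $\q$ be minimal in $\NF(N)$. Then $Q_\q$ is not a complete intersection. Hence $x\in\q$ by (2), and then $\hgt\q\ge2$ by (1). By Theorem \ref{main}, $N_\q$ is a nonzero module of finite length. This is impossible, since $x\in\q$ is regular on it. So $N$ is free, and therefore $M$ is free.
\end{proof}

\begin{rem}
Lemma \ref{series} shows that no graded module over a positively graded algebra can violate statement (2) of Theorem \ref{reduction}. A proof of that statement in general would remove the word ``torsion'' from Corollary \ref{normal} for Gorenstein rings, and would establish (AR$^*$) for all normal Gorenstein rings.
\end{rem}

\end{document}
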